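\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{egintro}[thmintro]{Example}
\theoremstyle{definition}
\newtheorem{df}[lma]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title[Amenability and equivariant property (SI)]{Amenability, tracial amenability and equivariant property (SI): an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Gardella, Kranz and Vaccaro that an action of a countable group on a unital simple separable nuclear stably finite C*-algebra with strict comparison is amenable exactly when it is tracially amenable and has equivariant property (SI). We also prove their characterization by separable stability. The results of Matui--Sato and Szab\'o on property (SI) are not assumed, and are obtained in this setting along the way. The argument uses no structure theory of outer automorphisms, no Voiculescu-type theorem, and no exactness of the group.
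\end{abstract}
\maketitle

\section{Introduction}

Matui and Sato \cite{MS} showed that, in a simple nuclear C*-algebra with strict comparison, a central sequence that is negligible in trace can be moved underneath any central sequence that is large in trace. This is property (SI), the usual device for upgrading estimates in the trace norm to estimates in the operator norm. Its equivariant form, in which all sequences are also asymptotically invariant, does the same job for group actions. It was developed for amenable groups in \cite{MS2,Sat,Sz1}, and Szab\'o \cite{Sz2} proved it for amenable actions of arbitrary countable groups. Gardella, Kranz and Vaccaro \cite{GKV} then found that it accounts for the entire gap between the following two notions, which come from \cite{AD} and \cite{GGKNV}.

\begin{df}[Amenability and tracial amenability]
An action of a discrete group $G$ on a von Neumann algebra $M$ is \emph{von Neumann amenable} if there is an equivariant conditional expectation $\ell^\infty(G,M)\to M$, where $G$ acts diagonally on $\ell^\infty(G,M)$. An action on a unital C*-algebra $A$ with traces is \emph{amenable} if its extension to $A^{**}$ is von Neumann amenable. It is \emph{tracially amenable} if this holds on the finite summand $A^{**}_\fin$.
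\end{df}

The purpose of this note is to simplify the proof of their theorem. The remaining terminology is explained in Section~\ref{S.2} and Definition~\ref{df:SI}.

\begin{thmintro}[{\cite[Theorem B]{GKV}}]\label{thm:main}
Let $A$ be a unital simple separable nuclear stably finite C*-algebra with strict comparison, let $G$ be a countable discrete group, and let $\alpha\colon G\to\Aut(A)$ be an action. Then the following conditions are equivalent:
\begin{enumerate}
\item\label{c1} $\alpha$ is amenable;
\item\label{c2} $\alpha$ is tracially amenable and has equivariant property (SI);
\item\label{c3} $\alpha$ is tracially amenable and $(J_{T(A)}\cap A')^{\alpha_\omega}$ is separably stable.
\end{enumerate}
\end{thmintro}

Amenable actions of free groups on such algebras are now known to exist \cite{Suz}, and the theorem is used in recent work on equivariant $\mathcal Z$-stability \cite{Gar}. Its existing proof is spread over several papers. For \eqref{c1}$\Rightarrow$\eqref{c2}, \cite{GKV} quotes the main result of \cite{Sz2}, whose key lemma is in turn extracted from the proof of \cite[Theorem 4.2]{Sz1}. There the group elements are sorted into those acting by inner and by outer automorphisms, and the latter require Kishimoto's theory \cite{Kis}. For \eqref{c3}$\Rightarrow$\eqref{c1}, \cite{GKV} first reduces to exact groups. It then combines two characterizations by equivariant completely positive maps into central sequence algebras, \cite[Theorem 4.4]{OS} and \cite[Theorem 2.5]{GGKNV}, with a lifting argument.

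Our proof of Theorem~\ref{thm:main} uses none of these results. The simplification has three sources.

First, we never ask whether an automorphism is inner. What matters is whether it moves some central sequence. If it does, then it moves a suitable positive central sequence partly off itself, and repeated multiplication by this sequence gives all the orthogonality we need (Lemma~\ref{lma:orth}). The conclusion is a special case of Kishimoto's, but the proof needs only excision of pure states. It is modelled on Connes' use of centrally trivial automorphisms of factors \cite{Con}.

Second, we allow multiplicities everywhere. They cost nothing, since a tracially null element is still null after being repeated $n$ times. In return, the Hahn--Banach theorem replaces the Voiculescu-type theorem in the argument of Matui and Sato, and amenability of a quotient action, used in \cite{Sz2}, is not needed.

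Third, we measure the failure of a vector to witness amenability by one positive element of $A$, its \emph{defect}. A single formula, \eqref{eq:sum}, computes the defect of a direct sum. With scalar coefficients it provides the averaging for \eqref{c1}$\Rightarrow$\eqref{c2}. With central sequences as coefficients it proves \eqref{c3}$\Rightarrow$\eqref{c1} directly.

Much of the outline is inherited. The passage from excision, comparison and nuclearity to central sequences is due to Matui and Sato \cite{MS}, and averaging over orthogonal translates follows \cite{Sat,Sz1,Sz2}. Lemma~\ref{lma:defect} adapts the proof of \cite[Theorem 3.2]{OS}; compare \cite[Section 2]{Sz2} and \cite[Theorem 2.5]{GGKNV}. The proof of \eqref{c2}$\Rightarrow$\eqref{c3} is that of \cite{GKV}, as is the idea of restoring lost mass by a second summand in \eqref{c3}$\Rightarrow$\eqref{c1}. Szab\'o's results also cover non-unital algebras and certain inclusions, which we do not treat.

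For completeness we recall at the end how the theorem yields the principal example of \cite{GKV}. Here $\mathcal Q$ is the universal UHF algebra.

\begin{egintro}[{\cite[Example A]{GKV}}]\label{eg:main}
For $n\geq2$, the free group $\mathbb F_n$ has a tracially amenable action $\alpha$ on a unital simple AF-algebra which is conjugate to $\alpha\otimes\id_{\mathcal Q}$, and which has neither the weak containment property nor equivariant property (SI).
\end{egintro}

\section{Preliminaries}\label{S.2}

Let $A$, $G$ and $\alpha$ be as in Theorem~\ref{thm:main}. We write $\alpha$ for all induced actions, and a superscript $\alpha$ for fixed points. By \cite{Haa}, quasitraces on $A$ are traces, and the set $T(A)$ of tracial states is non-empty.

Fix a free ultrafilter $\omega$ on $\N$. Let $A_\omega$ be the norm ultrapower, and put $F=A_\omega\cap A'$. The \emph{limit traces} on $A_\omega$ are those of the form $(a_k)_k\mapsto\lim_{k\to\omega}\tau_k(a_k)$ with $\tau_k\in T(A)$, and they form the set $T_\omega(A)$. The \emph{trace kernel ideal} $J=J_{T(A)}$ consists of the $a\in A_\omega$ with $\tau(a^*a)=0$ for all $\tau\in T_\omega(A)$. As the $\tau_k$ can be chosen independently, a positive element $y=(y_k)_k$ satisfies
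\begin{equation}\label{eq:uniform}
\inf_{\tau\in T_\omega(A)}\tau(y)=\lim_{k\to\omega}\min_{\tau\in T(A)}\tau(y_k),
\end{equation}
and likewise for suprema. We shall use the following standard tools.

\smallskip\noindent\emph{Saturation} (the $\ep$-test, \cite[Lemma 3.1]{KR}). Consider countably many conditions on a tuple of unknowns in a fixed ball of $A_\omega$. Each condition asks that an unknown be positive, or lie in $J$, or that a $*$-polynomial in the unknowns and their $G$-translates, with coefficients in $A_\omega$, vanish. If any finitely many of them can be met with arbitrarily small error, then all can be met exactly.

\smallskip\noindent\emph{Excision} (\cite{AAP}; \cite[Theorem 1.4.10]{BO}). Given a pure state $\rho$ on a C*-algebra $B$, a finite set $E\subseteq B$ and $\ep>0$, there is $z\in B_+$ of norm one with $\|zbz-\rho(b)z^2\|<\ep$ for all $b\in E$.

\smallskip\noindent\emph{Strict comparison.} Put $d_\tau(a)=\lim_m(\tau\otimes\mathrm{Tr})(a^{1/m})$. If $a,b\in M_n(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $a$ is Cuntz subequivalent to $b$. In that case, for each $\delta>0$ there is $t\in M_n(A)$ with $(a-\delta)_+=t^*bt$; see \cite[Proposition 2.4]{Ror}.

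\smallskip\noindent\emph{Stability} (\cite[Theorem 2.1 and Proposition 2.2]{HR}). A separable C*-algebra $C$ is stable if, for a dense set of positive contractions $e\in C$, there is $s\in C$ with $s^*s=e$ and $es=0$. A C*-algebra is called \emph{separably stable} if each of its separable subalgebras lies in a stable separable subalgebra.

\smallskip\noindent\emph{Amenability on the center.} For a $G$-set $\Omega$ and a $G$-C*-algebra $B$, let $c_c(\Omega,B)$ be the $B$-bimodule of finitely supported functions, with
\[
\langle\xi,\eta\rangle=\sum_{p\in\Omega}\xi(p)^*\eta(p),\qquad |\xi|^2=\langle\xi,\xi\rangle,\qquad (g\xi)(p)=\alpha_g(\xi(g^{-1}p)),
\]
and with the norm $\|\xi\|=\|\langle\xi,\xi\rangle\|^{1/2}$. By \cite[Th\'eor\`eme 3.3]{AD} (see also \cite[Theorem 1.1]{BC}), von Neumann amenability of an action on $M$ is equivalent to each of the following, where $Z$ is the center of $M$:
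\begin{itemize}
\item[(E)] there is an equivariant conditional expectation $\ell^\infty(G,Z)\to Z$;
\item[(R)] there is a net $(\zeta_i)$ in $c_c(G,Z)$ with $|\zeta_i|^2=1$ and $\langle\zeta_i,g\zeta_i\rangle\to1$ ultraweakly for every $g\in G$.
\end{itemize}

\smallskip
Finally, we record a well-known observation going back to Kasparov \cite{Kas} and Kirchberg \cite{Kir}.

\begin{lma}\label{lma:unit}
For each $d\in J$ there is a positive contraction $e\in(J\cap A')^\alpha$ with $ed=d$.
\end{lma}
\begin{proof}
Let $(u_i)$ be an approximate unit of $J$. Both $u_i$ and $\alpha_g(u_i)$ tend weak$^*$ to the unit of $J^{**}$. Hence $au_i-u_ia$, $\alpha_g(u_i)-u_i$ and $u_id-d$ tend weakly to zero, for $a\in A$ and $g\in G$. By the Hahn--Banach theorem, a convex combination of the $u_i$ makes any finitely many of these expressions small in norm. Now apply saturation.
\end{proof}

\section{Results and Examples}

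We begin with the property under study, in the formulation used in \cite{GKV}.

\begin{df}\label{df:SI}
The action $\alpha$ has \emph{equivariant property (SI)} if, whenever $e,f\in F^\alpha$ are positive contractions with
\begin{equation}\label{eq:ef}
e\in J\qquad\text{and}\qquad \sup_{m\in\N}\ \sup_{\tau\in T_\omega(A)}\tau\big((1-f^m)^2\big)^{1/2}<1,
\end{equation}
some contraction $s\in F^\alpha$ satisfies $s^*s=e$ and $fs=s$.
\end{df}

Given a subgroup $N\leq G$, let $\Omega=(G/N)\times\N$, with $G$ acting on the first coordinate. For $\xi,\eta\in c_c(\Omega,A)$, we form $\xi\oplus\eta\in c_c(\Omega,A)$ by placing $\xi$ and $\eta$ on disjoint sets of copies of $G/N$. Fix finite sets $E\subseteq A$ and $S\subseteq G$. The \emph{defect} of a contraction $\xi\in c_c(\Omega,A)$ is
\[
D(\xi)=1-|\xi|^2+\sum_{a\in E}|a\xi-\xi a|^2+\sum_{g\in S}|g\xi-\xi|^2\ \in A_+.
\]
For $v\in A$ we have
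\begin{align*}
a(\xi v)-(\xi v)a&=(a\xi-\xi a)v+\xi(av-va),\\
g(\xi v)-\xi v&=(g\xi-\xi)v+(g\xi)(\alpha_g(v)-v).
\end{align*}
Thus, if $\xi_1,\xi_2$ are contractions and $v_1^*v_1+v_2^*v_2\leq1$, then
\begin{equation}\label{eq:sum}
D(\xi_1v_1\oplus\xi_2v_2)\approx(1-v_1^*v_1-v_2^*v_2)+v_1^*D(\xi_1)v_1+v_2^*D(\xi_2)v_2 .
\end{equation}
The error is at most a constant, depending only on $E$ and $S$, times the largest of the numbers $\|av_j-v_ja\|$ and $\|\alpha_g(v_j)-v_j\|$ for $a\in E$, $g\in S$ and $j=1,2$.

\begin{lma}\label{lma:defect}
With infima taken over the contractions $\xi\in c_c(\Omega,A)$, the following hold.
\begin{itemize}
\item[(a)] If $\alpha$ is amenable, then $\inf_\xi\|D(\xi)\|=0$ for all $N$, $E$ and $S$.
\item[(b)] If $\alpha$ is tracially amenable, then $\inf_\xi\max_{\tau\in T(A)}\tau(D(\xi))=0$ for all $N$, $E$ and $S$.
\item[(c)] If $\inf_\xi\|D(\xi)\|=0$ for $N=\{1\}$ and all $E$ and $S$, then $\alpha$ is amenable.
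\end{itemize}
\end{lma}
\begin{proof}
In case (a), let $M=A^{**}$ and let $X$ be the state space of $A$. In case (b), let $M=A^{**}_\fin$ and $X=T(A)$. Either way, the members of $X$ extend to normal states of $M$. Take $(\zeta_i)$ as in (R), and define $\zeta_i'$ on the first copy of $G/N$ by
\[
\zeta_i'(c,1)=\Big(\sum_{h\in c}\zeta_i(h)^*\zeta_i(h)\Big)^{1/2}.
\]
Then $|\zeta_i'|^2=1$. The triangle inequality in each $\ell^2(c)$, applied pointwise on the spectrum of the center, gives
\[
|g\zeta_i'-\zeta_i'|^2\leq|g\zeta_i-\zeta_i|^2=2-2\operatorname{Re}\langle\zeta_i,g\zeta_i\rangle .
\]
As $\zeta_i'$ has central values, its defect, computed in $M$, tends ultraweakly to zero. By Kaplansky's density theorem for columns, $\zeta'_i$ is a strong limit of $A$-valued contractions supported in $\operatorname{supp}\zeta_i'$, and their defects converge ultraweakly to $D(\zeta_i')$. Hence $\inf_\xi\varphi(D(\xi))=0$ for each $\varphi\in X$. The set of defects is convex, by \eqref{eq:sum} with $v_1=\sqrt t$ and $v_2=\sqrt{1-t}$. Since $X$ is compact and convex, the minimax theorem gives $\inf_\xi\max_{\varphi\in X}\varphi(D(\xi))=0$. This proves (a) and (b).

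For (c), let $Z$ be the center of $A^{**}$. Each $\phi\in\ell^\infty(G,Z)$ acts on $c_c(G\times\N,A^{**})$ by pointwise multiplication, and this action commutes with that of $A$ on both sides. For a contraction $\xi\in c_c(G\times\N,A)$, define a completely positive contraction $P_\xi\colon\ell^\infty(G,Z)\to A^{**}$ by $P_\xi(\phi)=\langle\xi,\phi\xi\rangle$. Then $P_\xi(z)=z|\xi|^2$ for $z\in Z$, and for $\|\phi\|\leq1$ we have
\begin{align*}
\|aP_\xi(\phi)-P_\xi(\phi)a\|&\leq\|a\xi-\xi a\|+\|a^*\xi-\xi a^*\|,\\
\|\alpha_g(P_\xi(\phi))-P_\xi(g\phi)\|&\leq2\|g\xi-\xi\|.
\end{align*}
Let $E$ and $S$ increase and let $\|D(\xi)\|\to0$. Any point-ultraweak cluster point of the maps $P_\xi$ takes values in $Z$, is equivariant, and fixes $Z$. So (E) holds.
\end{proof}

For the next three results, $\alpha$ need not be amenable. We fix a pure state $\lambda$ on $A$ and set
\[
N=\{g\in G\colon \alpha_g(z)=z\text{ for all }z\in F\}.
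\]

\begin{lma}\label{lma:orth}
Given finite sets $E\subseteq A$ and $S\subseteq G\setminus N$, and $\ep>0$, there is $x\in A$ such that, for all $a\in E$ and $g\in S$,
\[
\|x\|>1,\qquad\|x^*ax-\lambda(a)x^*x\|<\ep,\qquad\|x^*a\alpha_g(x)\|<\ep .
\]
\end{lma}
\begin{proof}
Fix $g\in S$. We claim that some $z\in F_+$ of norm one has $\|z\alpha_g(z)\|<1$. Since $g\notin N$, there are $b\in F$ and a pure state $\rho$ of $F$ with $2\delta:=|\rho(\alpha_g(b))-\rho(b)|>0$. Let $z$ excise $\rho$ on $\{b,\alpha_g(b)\}$ to within $\delta$. Any state taking the value $1$ at $z$ then differs from $\rho$ by less than $\delta$ on these two elements. If $\|z\alpha_g(z)\|=1$, there is a state $\sigma$ with $\sigma(z)=\sigma(\alpha_g(z))=1$. Comparing both $\sigma$ and $\sigma\circ\alpha_g$ with $\rho$, we find that $\sigma(\alpha_g(b))$ lies at distance less than $\delta$ from both $\rho(\alpha_g(b))$ and $\rho(b)$. This is impossible, and the claim follows. Choose $\theta$ with $\|z\alpha_g(z)\|<\theta<1$.

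The multiplication map $A\otimes C^*(1,z)\to A_\omega$ is injective, because $A$ is simple. Thus, for $x,a\in A$ and $h\in G$, the element $x'=xz$ satisfies $\|x'\|=\|x\|$ and
\begin{align*}
x'^*ax'-\lambda(a)x'^*x'&=\big(x^*ax-\lambda(a)x^*x\big)\,z^2,\\
x'^*a\alpha_h(x')&=x^*a\alpha_h(x)\,z\alpha_h(z).
\end{align*}
Write $z=(z_k)_k$. Suppose that $x$ satisfies the first two required inequalities, and that $\|x^*a\alpha_h(x)\|<C_h$ for all $a\in E$ and $h\in S$. Then, for $\omega$-almost all $k$, the same is true of $xz_k$, with $C_g$ improved to $\theta C_g$.

Start with $x=2x_0$, where $x_0$ excises $\lambda$ on $E$ to within $\ep/4$. Applying this improvement sufficiently often for each $g\in S$ finishes the proof.
\end{proof}

\begin{lma}\label{lma:r}
Let $e,f\in F$ be positive contractions satisfying \eqref{eq:ef}, and let $n\in\N$. There are $r_1,\dots,r_n\in A_\omega$ such that, for all $a\in A$, all $g\notin N$ and all $i,j$,
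\[
fr_i=r_i,\qquad r_i^*ar_j=\delta_{ij}\lambda(a)e,\qquad r_i^*a\alpha_g(r_j)=0 .
\]
\end{lma}
\begin{proof}
Take $x$ from Lemma~\ref{lma:orth}. It suffices to find contractions $v_i\in A_\omega$ with $fv_i=v_i$ and $v_i^*x^*xv_j=\delta_{ij}e$. Indeed, the contractions $r_i=xv_i$ then satisfy the relations to within $\ep$ for $a\in E$ and $g\in S$, and saturation applies.

Put $b=\min(x^*x,1)$ and $y=bf$. Since $\|x\|>1$, there is a non-zero positive contraction $b_0\in A$ with $bb_0=b_0$. By simplicity, $1=\sum_la_l^*b_0a_l$ for finitely many $a_l\in A$; let $C=\sum_l\|a_l\|^2$. For $\tau\in T_\omega(A)$, the map $a\mapsto\tau(af^m)$ is a positive tracial functional on $A$, so
\[
\tau(f^m)\leq C\tau(b_0f^m)\leq C\tau(y^m).
\]
By \eqref{eq:ef} and the Cauchy--Schwarz inequality, there is therefore $\kappa>0$ with $\tau(y^m)\geq\kappa$ for all $m$ and all $\tau\in T_\omega(A)$.

Represent $e$ and $y$ by positive contractions $e_k$ and $y_k$. Given $\delta\in(0,1)$, choose $m$ with $(1-\delta)^m<\kappa/2$. By \eqref{eq:uniform}, for $\omega$-almost all $k$ and all $\tau\in T(A)$ we have
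\[
n\,d_\tau((e_k-\delta)_+)\leq\frac n\delta\tau(e_k)<\frac\kappa2<\tau(y_k^m)-(1-\delta)^m\leq d_\tau((y_k-1+\delta)_+).
\]
Strict comparison gives a row $w\in(y_k-1+\delta)_+^{1/2}M_{1,n}(A)$ with $w^*w=(e_k-2\delta)_+\otimes1_n$. Such a row satisfies $\|(1-y_k)w\|\leq\delta$. Saturation now yields $w_1,\dots,w_n\in A_\omega$ with $w_i^*w_j=\delta_{ij}e$ and $yw_i=w_i$. As $y\leq b\leq 1$ and $y\leq f\leq 1$, it follows that $bw_i=fw_i=w_i$. The elements $v_i=\max(x^*x,1)^{-1/2}w_i$ are as required.
\end{proof}

For the trivial group and $n=1$, the following is the theorem of Matui and Sato.

\begin{prop}\label{prop:s}
Let $e,f\in F$ be positive contractions satisfying \eqref{eq:ef}, and let $n\in\N$. There are $s_1,\dots,s_n\in F$ such that, for all $g\notin N$ and all $i,j$,
\[
fs_i=s_i,\qquad s_i^*s_j=\delta_{ij}e,\qquad s_i^*\alpha_g(s_j)=0 .
\]
\end{prop}
\begin{proof}
Let $E\subseteq A$ be a finite set containing $1$, and let $\ep\in(0,1)$. We first find finitely many $c_{lp},d_{lp}\in A$ with
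\begin{equation}\label{eq:nuc}
\Big\|a-\sum_l\sum_{p,q}\lambda(d_{lp}^*ad_{lq})\,c_{lp}^*c_{lq}\Big\|<\ep\qquad\text{for }a\in E.
\end{equation}
By nuclearity there are completely positive maps $\varphi\colon A\to M_K$ and $\psi\colon M_K\to A$ with $\|\psi(\varphi(a))-a\|<\ep$ on $E$. Factoring the positive matrix $[\psi(e_{pq})]\in M_K(A)$ as $c^*c$ gives $\psi(t)=\sum_m\sum_{p,q}t_{pq}c_{mp}^*c_{mq}$. The functional $[a_{pq}]\mapsto\sum_{p,q}\varphi(a_{pq})_{pq}$ on $M_K(A)$ is positive \cite[Proposition 1.5.14]{BO}. The GNS representation $\pi_\lambda$ is faithful, so by the Hahn--Banach theorem this functional is a weak$^*$ limit of finite sums of vector functionals of $\pi_\lambda\otimes\id_{M_K}$. Hence the entries $\varphi(a)_{pq}$, for $a\in E$, are approximated arbitrarily well by sums $\sum_l\lambda(d_{lp}^*ad_{lq})$. Merging $(l,m)$ into one index gives \eqref{eq:nuc}.

Apply Lemma~\ref{lma:r} to obtain a family $(r_{il})$ indexed by the pairs $(i,l)$ with $i\leq n$, and set
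\[
s_i=\sum_{l,p}d_{lp}\,r_{il}\,c_{lp}.
\]
Then $fs_i=s_i$, and $s_i^*\alpha_g(s_j)=0$ for $g\notin N$. By \eqref{eq:nuc}, we also have $\|s_i^*as_j-\delta_{ij}ae\|<\ep$ for $a\in E$; in particular $\|s_i\|\leq2$. By saturation we may assume in addition that $s_i^*as_j=\delta_{ij}ae$ for all $a\in A$. Expanding now gives $(as_i-s_ia)^*(as_i-s_ia)=0$, so $s_i\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{c1}$\Rightarrow$\eqref{c2}. Condition (R) passes to invariant direct summands, so $\alpha$ is tracially amenable. Let $e,f\in F^\alpha$ be as in Definition~\ref{df:SI}, and fix finite sets $E\subseteq A$ and $S\subseteq G$ and $\ep>0$. With $N$ the kernel of the action on $F$, Lemma~\ref{lma:defect}(a) gives a contraction $\xi$ with $\|D(\xi)\|<\ep$. It is supported on $\Omega_n=(G/N)\times\{1,\dots,n\}$ for some $n$.

Take $s_1,\dots,s_n$ from Proposition~\ref{prop:s}. Since $N$ fixes $F$, we may define $s_p=\alpha_g(s_i)$ for $p=(gN,i)\in\Omega_n$. Invariance of $e$ and $f$ gives $s_p^*s_q=\delta_{pq}e$ and $fs_p=s_p$. Hence
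\[
V\colon c_c(\Omega_n,A)\to A_\omega,\qquad V(\eta)=\sum_{p}s_p\,\eta(p),
\]
is an equivariant $A$-bimodule map with $V(\eta)^*V(\eta)=e|\eta|^2$ and $fV(\eta)=V(\eta)$. The contraction $s=V(\xi)$ therefore satisfies $fs=s$ and
\[
\|s^*s-e\|<\ep,\qquad\|as-sa\|^2<\ep,\qquad\|\alpha_g(s)-s\|^2<\ep
\]
for $a\in E$ and $g\in S$. Equivariant property (SI) follows by saturation.

\eqref{c2}$\Rightarrow$\eqref{c3}. Put $I=(J\cap A')^\alpha$, and let $e\in I$ be a positive contraction. Lemma~\ref{lma:unit} gives a positive contraction $e'\in I$ with $e'e=e$. The element $f=1-e'$ has $1-f^m\in J$ for all $m$, so there is $s\in F^\alpha$ with $s^*s=e$ and $fs=s$. Then $s\in I$ and $es=efs=0$.

Given a separable subalgebra of $I$, adjoin such an $s$ for each $e$ in a countable dense set of its positive contractions, and repeat countably many times. The closure of the union is separable, and it is stable by the criterion in Section~\ref{S.2}.

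\eqref{c3}$\Rightarrow$\eqref{c1}. We verify the hypothesis of Lemma~\ref{lma:defect}(c). Take $N=\{1\}$, and fix $E$, $S$ and $\ep>0$. By Lemma~\ref{lma:defect}(b) there are contractions $\xi_k$ such that the bounded sequence $(D(\xi_k))_k$ represents a positive element $d\in J$. By Lemma~\ref{lma:unit}, there is a positive contraction $e\in I$ with $ed=d=de$.

By assumption, $e$ lies in a subalgebra $C\cong C\otimes\mathcal K$ of $I$. The powers of the unilateral shift give isometries in the multiplier algebra of $C$ whose range projections tend strictly to zero. So there is such an isometry $u$ with $\|d\|\,\|eu\|<\ep$. The elements
\[
v_1=(1-e)^{1/2}\qquad\text{and}\qquad v_2=ue^{1/2}
\]
belong to $F^\alpha$, and satisfy $v_1^*v_1+v_2^*v_2=1$, $dv_1=0$ and $\|dv_2\|<\ep$. Lift the column with entries $v_1,v_2$ to a sequence of contractive columns with entries $v_{1,k},v_{2,k}\in A$. Then \eqref{eq:sum} gives
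\[
\lim_{k\to\omega}\|D(\xi_kv_{1,k}\oplus\xi_kv_{2,k})\|=\|v_1^*dv_1+v_2^*dv_2\|<\ep .
\]
Hence $\alpha$ is amenable.
\end{proof}

We close with the example. The construction is taken from \cite{GKV}. It needs only the implications \eqref{c2}$\Rightarrow$\eqref{c3}$\Rightarrow$\eqref{c1}, whose proofs used neither nuclearity nor comparison.

\begin{proof}[Proof of Example~\ref{eg:main}]
By \cite[Example 2.11]{GGKNV}, there is a tracially amenable action $\beta$ of $\mathbb F_n$ on a unital simple AF-algebra $B$. Approximately inner automorphisms act transitively on the pure states of a simple separable C*-algebra \cite[Theorem 1.1]{KOS}. After composing each generator with such an automorphism, we may thus assume that $\beta$ fixes a state. Put $A=B\otimes\mathcal Q$ and $\alpha=\beta\otimes\id_{\mathcal Q}$, so that $\alpha$ is conjugate to $\alpha\otimes\id_{\mathcal Q}$ and fixes a state $\sigma$.

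Neither modification changes the action on the trace space. Tracial amenability is equivalent to topological amenability of that action \cite[Theorem 2.5]{GGKNV}, so $\alpha$ is tracially amenable. The GNS construction of $\sigma$ extends $au_g\mapsto\sigma(a)$ to a state on the full crossed product. On $\mathbb F_n$ this is the trivial character, which does not extend to $C^*_{\mathrm{red}}(\mathbb F_n)$. Hence the full and reduced crossed products differ, that is, weak containment fails. These crossed products agree for amenable actions \cite[Proposition 4.8]{AD}, so $\alpha$ is not amenable. By Theorem~\ref{thm:main}, it does not have equivariant property (SI).
\end{proof}

\end{document}
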